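# The sign of the tripartite information in merged XX and Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two disjoint blocks in the critical spin-½ chains obtained by merging $n$ Ising models, an XX model counting as two. Working in the continuum limit and without replicas, we show that the universal function $F_{v.N.}(x)$ of the von Neumann entropy decreases strictly with $n$ at every four-point ratio $x$. It is positive for $n<4$, zero for $n=4$ and negative for $n>4$, and it lies between $-\log2$ and $1-\log2$. The functions $F_\alpha(x)$ are monotone in $n$ for every real $\alpha\ge1$. A closed form for four merged XX chains is a by-product.

---

The entanglement of one block in a critical chain measures the central charge $c$. That of two disjoint blocks also depends on the operator content of the conformal field theory (CFT). For blocks of lengths $\ell_1,\ell_2$ at distance $d$, $\mathrm{Tr}\rho^\alpha$ is a power law fixed by $c$ times a universal function $F_\alpha(x)$ of $x=\frac{\ell_1\ell_2}{(\ell_1+d)(\ell_2+d)}$ [1]. The mutual information is
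$$I=-\frac c3\log(1-x)+F_{v.N.}(x),\qquad F_{v.N.}=\partial_\alpha F_\alpha\big|_{\alpha=1}.$$
The function $F_{v.N.}$ is the tripartite information of the two blocks and the block between them [2]. Its sign tells whether mutual information is monogamous, as it is in holographic theories [3].

Fagotti [4] considered chains that merge XX and Ising models, and extracted from lattice data
$$F_2^{(n)}(x)=\frac{1+x^{n/4}+(1-x)^{n/4}}2,\qquad n=2n_{\rm XX}+n_{\rm Is}. \tag{1}$$
From the short-length expansion he inferred that $F_{v.N.}$ is negative at small $x$ when $n>4$.

For integer $\alpha$, $F_\alpha$ is now understood as a sum over spin structures [5,6], or as a Coulomb gas [7]. Inequalities among these moments, however, do not fix the sign of a derivative at $\alpha=1$. The von Neumann entropy has been approached by extrapolation [8] and by long-distance expansions, recently to all orders [9]. Córdova, Kim and Labbedi [10] and Tasuki [11] have just obtained it in closed form for the XX chain, where $F_{v.N.}>0$. Their solutions use structures special to $n=2$. To our knowledge, the sign at finite $x$ has not been established for the Ising chain, nor for any $n>4$.

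We settle this question for the whole family. For every $0<x<1$ and $0\le n<n'$,
$$F_\alpha^{(n')}(x)\le F_\alpha^{(n)}(x)\quad(\text{real }\alpha\ge1),\qquad F_{v.N.}^{(n')}(x)<F_{v.N.}^{(n)}(x). \tag{2}$$
Moreover $F_\alpha^{(4)}=1$, and
$$1-\log2>F^{(1)}_{v.N.}>F^{(2)}_{v.N.}>F^{(3)}_{v.N.}>F^{(4)}_{v.N.}=0>F^{(5)}_{v.N.}>\dots>-\log2, \tag{3}$$
with $F^{(n)}_{v.N.}\to-\log2$ as $n\to\infty$.

The physical input is the standard CFT description of the scaling limit, eqs. (5) and (6) below. We do not prove that the lattice converges to it. Within it, eqs. (2) and (3) require no continuation in the replica index.

We start by folding the two blocks onto one. This idea goes back to ref. [12], and was combined with bosonization and triality in refs. [10,13]. The new ingredients are a two-term representation of the spin state, valid for every $n$, and a sum-of-squares identity for its entropies.

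## The model

The Hamiltonian
$$H_{\mathrm{Is}^n}=\sum_l\sigma_l^x\sigma^z_{l+1}\cdots\sigma^z_{l+n-1}\sigma^x_{l+n}+\sum_l\sigma_l^z$$
is mapped by the Jordan-Wigner transformation to $n$ decoupled critical Majorana chains. An XX constituent supplies two such chains, so the scaling limit depends only on the $n$ of eq. (1), and $c=n/2$.

We take a ring of length $L$, divided into consecutive blocks $A_1,B_1,A_2,B_2$. By conformal invariance we may choose $A_1$ and $A_2$ antipodal and of length $\lambda L/2$, so that
$$x=\sin^2\frac{\pi\lambda}2,\qquad 0<\lambda<1 .$$

Let $M$ be the matrix of ground-state amplitudes of the fermions, with rows labelled by $B=B_1\cup B_2$ and columns by $A=A_1\cup A_2$. The spin amplitudes differ by the sign $(-1)^{N_{A_2}N_{B_1}}$, which comes from moving $A_2$ past $B_1$. The total parity is even, so replacing $B_1$ by $B_2$ in this sign is a unitary operation on $A$. If $P_A,P_B$ are the parities of $A_2,B_2$, the spin state is therefore described by
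$$M_s=\tfrac12\left(M+MP_A+P_BM-P_BMP_A\right). \tag{4}$$
This is the pure-state form of the four-term density matrix of ref. [14]. The fermions have $F_\alpha=1$ [15]. Hence, with $p=2\alpha$ and $f(X)=\mathrm{Tr}|X|^p=\|X\|_p^p$, the function $F_\alpha$ is the scaling limit of $f(M_s)/f(M)$.

## Two disjoint blocks

For each antiperiodic Majorana field $\chi$, define $\Psi(l)=\chi(l)+i\chi(l+L/2)$. Since $\Psi(L/2)=-i\Psi(0)$, we obtain $n$ Dirac fermions on a ring of half the length, threaded by a quarter of a flux quantum. Now $A$ is a single interval covering a fraction $\lambda$ of the ring, and $P_A,P_B$ act as charge conjugation $\mathcal C$.

As usual [16], we remove small discs around the endpoints of $A$. On them we impose a boundary condition that conserves charge and respects $\mathcal C$. The path integral then lives on a strip whose width $\Lambda$ diverges as the discs shrink. Let $K$ be $2\pi$ times the strip Hamiltonian. The flux is created by a primary field in the middle of the strip, so that [17]
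$$M\propto e^{-\lambda K/2}\,e^{i\pi\mathcal N/2}\,e^{-(1-\lambda)K/2}, \tag{5}$$
where $\mathcal N$ is the charge in one half of the strip. Bosonization gives
$$K=\sum_{k\ \rm odd}w_kb_k^\dagger b_k+K',\qquad \frac{\pi\mathcal N}2=\frac{\pi N}4+\sum_{k\ \rm odd}g_k(b_k+b_k^\dagger),\qquad w_k=\epsilon k,\quad g_k^2=\frac n{4k}. \tag{6}$$
Here $\epsilon=2\pi^2/\Lambda$, $N$ is the total charge, and $K'$ commutes with $N$ and the $b_k$. Conjugation by $\mathcal C$ reverses the signs of $N$ and $b_k$.

Let $Y_0\propto\exp(-\frac12\sum w_kb_k^\dagger b_k)$, normalized by $\mathrm{Tr}\,Y_0^2=1$. Define
$$Y_\pm=e^{\pm i\Phi_L}Y_0e^{\pm i\Phi_R},\qquad \Phi_L=\sum_kg_k\xi_k(b_k+b_k^\dagger),\qquad\Phi_R=\sum_kg_k\eta_k(b_k+b_k^\dagger),$$
$$\xi=\frac{\sinh[(1-\lambda)w/2]}{\sinh(w/2)},\qquad\eta=\frac{\sinh(\lambda w/2)}{\sinh(w/2)} .$$
Because $\xi+\eta e^{\pm w/2}=e^{\pm\lambda w/2}$, we have, up to a common positive factor,
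$$Y_\pm\propto Y_0^\lambda\,e^{\pm i\sum g_k(b_k+b_k^\dagger)}\,Y_0^{1-\lambda}. \tag{7}$$

Use $\mathcal C$ to identify the sectors of charge $N>0$ and $-N$. On this pair, $M=\mathrm{diag}(M_+,M_-)$ with $M_\pm=e^{\pm i\pi N/4}Y_\pm\otimes S_N$, where $S_N$ comes from $K'$. Equation (4) becomes
$$M_s=\frac12\begin{pmatrix}M_+-M_-&M_++M_-\\M_++M_-&M_--M_+\end{pmatrix}.$$
After exchanging its rows, a constant unitary brings this matrix to the two blocks $X(\frac{\pi N}4\pm\frac\pi4)\otimes S_N$, where
$$X(\gamma)=\frac{e^{i\gamma}Y_++e^{-i\gamma}Y_-}{\sqrt2}. \tag{8}$$
The sector $N=0$ has relative weight $O(\sqrt\epsilon)$ and can be dropped.

The value of $\gamma$ is immaterial as $\epsilon\to0$. To see this, conjugate $X$ by $D=e^{\beta(b_1-b_1^\dagger)}$. This shifts $\gamma$ by $2\beta g_1(\xi_1+\eta_1)$, where $\xi_1+\eta_1\to1$, and it replaces $Y_0$ by $DY_0D^\dagger$. The lowest oscillator has occupation $O(1/\epsilon)$, so
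$$\|DY_0D^\dagger-Y_0\|_p\le|\beta|\,\|[b_1-b_1^\dagger,Y_0]\|_p=O(\sqrt\epsilon)\,\|Y_0\|_p .$$
We may therefore fix $\gamma$ or average over it. Denoting the average by $\langle\cdot\rangle$,
$$F^{(n)}_\alpha(x)=\lim_{\epsilon\to0}Z_\alpha(\mu),\qquad Z_\alpha(\mu)=\frac{\langle f(X)\rangle}{f(Y_0)},\qquad \mu=\sum_kg_k^2\delta_{w_k}. \tag{9}$$
The measure $\mu$ tends to $\frac n8\frac{dw}w$. Equation (9) makes sense for all real $n\ge0$, and we show below that the limit exists.

As a check, consider the Gaussian traces
$$\Omega_L^{(m)}=\frac{\mathrm{Tr}(Y_0^me^{2i\Phi_L}Y_0^me^{-2i\Phi_L})}{\mathrm{Tr}\,Y_0^{2m}}=\exp\Bigl(-4\int\xi^2\tanh\frac{mw}4\,d\mu\Bigr), \tag{10}$$
and likewise $\Omega_R^{(m)}$, with $\eta$ in place of $\xi$. Expanding eq. (8) gives $Z_2=\frac12(1+\Omega_L^{(2)}+\Omega_R^{(2)})$. The integral $\int_0^\infty\frac{\cosh\lambda w-1}{w\sinh w}dw=-\log\cos\frac{\pi\lambda}2$ then yields eq. (1). For any integer $\alpha$, Wick's theorem gives
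$$F_\alpha^{(n)}=2^{-\alpha}\sum_{\substack{q_i=\pm1\\ \sum q_i=0}}\ \prod_{i<j}\Bigl|\sin\frac{\pi(\vartheta_i-\vartheta_j)}\alpha\Bigr|^{\frac n8[q_iq_j-(-1)^{i-j}]},$$
where $(\vartheta_1,\dots,\vartheta_{2\alpha})=(0,\lambda,1,1+\lambda,\dots)$. For $n=1,2$ this is the Coulomb gas of ref. [7].

## Adding one oscillator

We now take $\alpha>1$ and finitely many oscillators, with arbitrary frequencies and couplings. Two oscillators of equal frequency can be rotated into one with coupling $\sqrt{g^2+g'^2}$ and one that decouples. Thus $Z_\alpha$ depends only on $\mu$. Its derivative with respect to the weight at $w$ is obtained by adding a new oscillator with frequency $w$ and small coupling $g$.

For $p>2$, $f$ is twice continuously Fréchet differentiable on the Schatten class [18]. By eq. (7), $X$ and $X^\dagger$ are injective for almost every $\gamma$. We can therefore choose bases in which $X=\mathrm{diag}(s_i)$ with $s_i>0$. Put $r=p-1$ and
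$$k_+(u)=\frac{\sinh ru}{\sinh u},\qquad k_-(u)=\frac{\cosh ru}{\cosh u},\qquad e^{2u_{ij}}=\frac{s_j}{s_i}.$$
Second-order perturbation theory for the Hermitian dilation of $X$ gives
$$f(X+E)=f(X)+p\,\mathrm{Re}\,\mathrm{Tr}(X^rE)+\alpha\,\mathcal H_X(E)+o(\|E\|_p^2),$$
$$\mathcal H_X(E)=\sum_{ij}(s_is_j)^{\alpha-1}\Bigl[k_+(u_{ij})|E^+_{ij}|^2+k_-(u_{ij})|E^-_{ij}|^2\Bigr],\qquad E^\pm=\frac{E\pm E^\dagger}2. \tag{11}$$

Let $U=\partial_\gamma X$. Since $\partial^2_\gamma X=-X$ and $\langle\partial_\gamma^2f(X)\rangle=0$, we have the sum rule
$$\langle\mathcal H_X(U)\rangle=\langle f(X)\rangle. \tag{12}$$

The new oscillator multiplies $Y_\pm$ by a tensor factor $y_\pm=y_0\pm igy+g^2y_2+O(g^3)$. Up to normalization, $y_0=\mathrm{diag}(e^{-wj/2})$, and the only nonzero entries of $y$ are
$$y_{j+1,j}=a_je^{t},\qquad y_{j,j+1}=a_je^{-t},\qquad a_j^2=(j+1)e^{-w(j+1/2)},$$
where $v=w/4$ and $t=(1-2\lambda)v$. So $X$ is replaced by
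$$X\otimes y_0+g\,U\otimes y+g^2X\otimes y_2+O(g^3).$$

The term of order $g$ in $f$ vanishes, because $y$ has zero diagonal. The identity $f(y_+)=f(y_0)$ gives $p\,\mathrm{Re}\,\mathrm{Tr}(y_0^ry_2)=-\alpha\mathcal H_{y_0}(iy)$. Together with eq. (12), this shows that the coefficient of $g^2$ in $\langle f\rangle$ is
$$-\alpha\,\bigl\langle\mathcal H_X(U)\,\mathcal H_{y_0}(iy)-\mathcal H_{X\otimes y_0}(U\otimes y)\bigr\rangle .$$

Both Hessians involving $y$ contain the same sum over occupation numbers,
$$\sum_j(j+1)e^{-\alpha w(j+1/2)}=\frac{f(y_0)}{2\sinh2\alpha v}.$$
For a given pair $(i,j)$, write $H=U^+_{ij}$, $J=U^-_{ij}$, $u=u_{ij}$, and
$$T=\tanh u,\qquad V=\tanh v,\qquad\tau=\tanh t .$$
Note that $|\tau|<V$. Raising or lowering the oscillator shifts $u$ to $u\pm v$. The corresponding Hermitian and anti-Hermitian parts of $U\otimes y$ are proportional to $H\pm\tau J$ and $J\pm\tau H$. Collecting terms,
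$$\mathcal R(w)\equiv-\frac1{\alpha-1}\frac{\partial\log Z_\alpha}{\partial g^2}=\frac{\alpha\cosh^2t}{2(\alpha-1)\sinh2\alpha v}\,\frac{\bigl\langle\sum_{ij}(s_is_j)^{\alpha-1}G_{ij}\bigr\rangle}{\langle f(X)\rangle}, \tag{13}$$
where
$$\begin{aligned}G={}&2\bigl[k_-(v)+\tau^2k_+(v)\bigr]\bigl[k_+(u)|H|^2+k_-(u)|J|^2\bigr]\\&-\sum_{\sigma=\pm1}\Bigl[k_+(u+\sigma v)|H+\sigma\tau J|^2+k_-(u+\sigma v)|J+\sigma\tau H|^2\Bigr].\end{aligned}$$

The sign of $G$ is not apparent from this expression. Define
$$\Sigma_\pm=k_\pm(u+v)+k_\pm(u-v),\qquad D_\pm=\frac{k_\pm(u+v)-k_\pm(u-v)}{TV},$$
by continuity at $u=0$. The addition formulae for hyperbolic functions give
$$\begin{aligned}2k_+(u)k_-(v)&=\Sigma_++V^2D_+,&\qquad 2k_-(u)k_+(v)&=\Sigma_++T^2D_+,\\ 2k_-(u)k_-(v)&=\Sigma_-+T^2V^2D_-,&\qquad 2k_+(u)k_+(v)&=\Sigma_-+D_- .\end{aligned}$$
On substitution the $\Sigma_\pm$ cancel, and what remains is
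$$\boxed{G=D_+\,|VH-\tau TJ|^2+D_-\,|TVJ-\tau H|^2 .} \tag{14}$$

For $r>1$ the functions $k_\pm$ are even and increase with $|u|$. Therefore $D_\pm\ge0$ and $\mathcal R\ge0$: **strengthening the coupling to any oscillator cannot increase $Z_\alpha$.**

Integrating along $\mu_\theta=(1-\theta)\mu+\theta\mu'$, with $\mathcal R_\theta$ the rate at $\mu_\theta$,
$$\frac{\log Z_\alpha(\mu)-\log Z_\alpha(\mu')}{\alpha-1}=\int_0^1d\theta\int\mathcal R_\theta(w)\,d(\mu'-\mu)(w). \tag{15}$$
The measure in eq. (9) is proportional to $n$. This proves the first inequality in eq. (2) at finite cutoff.

## The von Neumann entropy

**Removing the cutoff.** Let $1<\alpha\le\alpha_0$, and let $C$ denote constants depending only on $\alpha_0$ and $\lambda$. We have
$$\log k_\pm(u)=\int_1^r h_\pm(\varrho u)\frac{d\varrho}\varrho,\qquad h_+(z)=z\coth z,\quad h_-(z)=z\tanh z. \tag{16}$$
The first two derivatives of $h_\pm$ are bounded, so $|k_\pm'|,|k_\pm''|\le C(\alpha-1)k_\pm$. Also, $k_\pm(u)e^{-(r-1)|u|}$ is bounded above and below by positive constants. The numerator of $D_\pm$ is odd in both $u$ and $v$, so the mean value theorem gives
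$$D_\pm\le C(\alpha-1)(1+v)\,e^{(r-1)(|u|+v)} .$$
On compact sets of $v>0$, a bound of the same form holds for $|\partial_vD_\pm|$.

Each square in eq. (14) is at most $2V^2(|H|^2+|J|^2)$. The sum rule (12) then controls the sum over $i,j$ in eq. (13), and
$$0\le\mathcal R(w)\le C\,w\,e^{-w\min(\lambda,1-\lambda)} .$$
In the same way $\mathcal R'(w)$ is bounded on compact subsets of $(0,\infty)$. Both bounds are uniform in $\mu$ and $\alpha$.

Now apply eq. (15) to two measures of the form (9), with the same $n$ but different cutoffs. The first bound allows us to include infinitely many oscillators. The two integrals of $\mathcal R_\theta$ are Riemann sums for $\frac n8\int\mathcal R_\theta\frac{dw}w$, and the two bounds make their errors vanish uniformly. Hence $(\alpha-1)^{-1}\log Z_\alpha$ converges uniformly on $1<\alpha\le\alpha_0$.

Thus $F_\alpha$ exists, and the limits $\epsilon\to0$ and $\alpha\to1^+$ commute:
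$$F_{v.N.}=\lim_{\epsilon\to0}\bigl[S(Y_0)-\langle S(X)\rangle\bigr],\qquad S(X)=-\mathrm{Tr}\,|X|^2\log|X|^2 .$$

**Strict monotonicity.** Since $k_\pm\ge1$, a difference of values of $k_\pm$ dominates the difference of their logarithms. The ratio $[h_\pm(\varrho(u+v))-h_\pm(\varrho(u-v))]/(TV)$ is continuous and positive for $u\in[0,\infty]$, endpoints included. By eq. (16), $D_\pm\ge(\alpha-1)\kappa(v)$ for some continuous $\kappa>0$. Equation (14) then gives
$$G\ge\tfrac12(\alpha-1)\,\kappa(v)\,(V-\tau)^2\,|H+TJ|^2 .$$

The last factor measures how fast the reduced state changes with $\gamma$, because
$$[\partial_\gamma(XX^\dagger)]_{ij}=(s_i+s_j)(H+TJ).$$
Testing against operators of norm one, the Cauchy-Schwarz inequality and $\|X\|_2^2\le2$ give
$$\|\partial_\gamma(XX^\dagger)\|_1^2\le8\sum_{ij}|H+TJ|^2 .$$
The $e^{2i\gamma}$ Fourier component of $\partial_\gamma(XX^\dagger)$ is $iY_+Y_-^\dagger$. Therefore
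$$\langle\|\partial_\gamma(XX^\dagger)\|_1\rangle\ge\|Y_+Y_-^\dagger\|_1=\|Y_0e^{2i\Phi_R}Y_0\|_1\ge\Omega_R^{(1)} .$$
By eq. (10), $\Omega_R^{(1)}$ stays bounded away from zero as the cutoff is removed, uniformly for bounded $n$.

By Fatou's lemma, $\liminf_{\alpha\to1}\mathcal R_\theta(w)$ exceeds a positive continuous function of $w$ that is independent of $\theta$ and of the cutoff. Inserting this in eq. (15) proves the strict inequality in eq. (2).

**The range.** At $n=0$, $X=\sqrt2\cos\gamma\;Y_0$, so
$$F^{(0)}_{v.N.}=\langle2\cos^2\gamma\,\log(2\cos^2\gamma)\rangle=1-\log2 .$$
For the lower bound, convexity and superadditivity of $\mathrm{Tr}(\cdot)^\alpha$ give
$$\langle f(X)\rangle\ge\mathrm{Tr}\Bigl(\frac{Y_+Y_+^\dagger+Y_-Y_-^\dagger}2\Bigr)^\alpha\ge2^{1-\alpha}f(Y_0).$$
Hence $F_{v.N.}\ge-\log2$. Strict monotonicity makes both bounds strict for $n>0$.

To see that $-\log2$ is approached, we differentiate Stein's interpolation inequality at its endpoint, a standard device for entropy bounds. Consider the analytic family
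$$X_z=2^{-z/2}\sum_\pm e^{\pm i\gamma}e^{\pm i\Phi_L}Y_0^ze^{\pm i\Phi_R}.$$
On $\mathrm{Re}\,z=1$ we have $\langle\mathrm{Tr}|X_z|^2\rangle=1$. On $\mathrm{Re}\,z=\frac12$ we have $\langle\mathrm{Tr}|X_z|^4\rangle=1+\Omega_L^{(1)}+\Omega_R^{(1)}$. For real $z\in[\frac12,1]$, interpolation [19] gives
$$z\log\langle\mathrm{Tr}|X_z|^{2/z}\rangle\le(1-z)\log\bigl(1+\Omega_L^{(1)}+\Omega_R^{(1)}\bigr).$$
Both sides vanish at $z=1$, where the left side has derivative $\langle S(X)\rangle-S(Y_0)-\log2$. Therefore
$$F_{v.N.}^{(n)}\le\log\frac{1+\Omega_L^{(1)}+\Omega_R^{(1)}}2 ,$$
with eq. (10) evaluated at $d\mu=\frac n8\frac{dw}w$. Both overlaps decay exponentially in $n$, and so does $F^{(n)}_{v.N.}+\log2$.

## XX model

It remains to locate the zero. After normal ordering, the exponentials in eq. (7) are the vertex operators $\mathcal V_\pm$ of an antiperiodic chiral boson. They have conformal weight $n/16$, and $Y_0\propto e^{-\epsilon L_0}$.

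**Two XX chains ($n=4$).** The weight is $1/4$. We use the equivalence of the twisted and untwisted free-boson constructions of $SU(2)_1$ [20]. The antiperiodic Fock space is a sector twisted by a rotation through $\pi$. On it, $\mathcal V_\pm$ are the components of the spin-½ field along an axis perpendicular to the rotation axis. The components along the rotation axis are $\mathcal V_+\pm\mathcal V_-$.

Bosonizing the current along the rotation axis gives a periodic boson with momenta $\mathsf p\in\mp\frac1{2\sqrt2}+\sqrt2\,\mathbb Z$ and $L_0=\mathsf p^2/2+\text{oscillators}$. In this description $\mathcal V_++\mathcal V_-$ is a single vertex operator, which shifts $\mathsf p$ by $1/\sqrt2$.

As in eq. (7), the oscillator part of $X(0)$ is then the thermal one, multiplied on both sides by unitaries. The momentum part has singular values proportional to $e^{-\epsilon(\mathsf p+\lambda/\sqrt2)^2/2}$, instead of $e^{-\epsilon\mathsf p^2/2}$. The shift drops out of the Gaussian sums as $\epsilon\to0$, and the overall constant is fixed by $\|X(0)\|_2\to1$. Thus $F_\alpha^{(4)}=1$ for every real $\alpha\ge1$. This completes the proof of eq. (3).

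**Four XX chains ($n=8$).** Here the weight is $1/2$, and $\mathcal V_+-\mathcal V_-$ is a free Majorana field. For integer $\alpha$, $F_\alpha$ is the Pfaffian of the propagator $\sin(\pi\lambda)/[\alpha\sin(\pi\vartheta/\alpha)]$ at the points $\vartheta_i$. Put $a=1/(2\sin\pi\lambda)$. An antiperiodic Fourier transform reduces the matrix to the blocks
$$\begin{pmatrix}im/(\alpha a)&e^{2\pi i\lambda m/\alpha}\\-e^{-2\pi i\lambda m/\alpha}&im/(\alpha a)\end{pmatrix},\qquad m=-\tfrac{\alpha-1}2,\dots,\tfrac{\alpha-1}2 .$$
Hence
$$F_\alpha^{(8)}=\prod_m\Bigl(1+\frac m{\alpha a}\Bigr)=(\alpha a)^{-\alpha}\,\frac{\Gamma(\alpha a+\frac{1+\alpha}2)}{\Gamma(\alpha a+\frac{1-\alpha}2)}. \tag{17}$$
The square of this function was found by Essler, Läuchli and Calabrese [21] for a single block in an excited state.

Equation (17) also holds for real $\alpha$. The state $X^\dagger X$ at $\gamma=\pi/2$ is Gaussian, and by Wick's theorem its correlation matrix differs from the thermal one by rank at most two. The difference of the eigenvalue counting functions is therefore bounded. Taking a weak limit,
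$$\log F^{(8)}_\alpha=\int_0^1\zeta(\nu)\,\partial_\nu\log[\nu^\alpha+(1-\nu)^\alpha]\,d\nu ,$$
with $\zeta$ bounded and independent of $\alpha$. This expression and the logarithm of eq. (17) are analytic and polynomially bounded for $\mathrm{Re}\,\alpha\ge1$. They agree at the integers, so they coincide by Carlson's theorem. With $\psi$ the digamma function,
$$F^{(8)}_{v.N.}(x)=\psi(a)-\log a+\frac1{2a},\qquad a=\frac1{4\sqrt{x(1-x)}} . \tag{18}$$

At small $x$ this gives $I=\frac{248}{60}x^2+\dots$. That agrees with the short-length expansion [5], in which each of the $56+192$ primary fields of dimension one contributes $x^2/60$. By eq. (2), eq. (18) is an explicit negative upper bound for every $n>8$.

## Ising model

In our notation, the XX result of refs. [10,11] is
$$F^{(2)}_{v.N.}=\frac{\log2}2-\frac12\int_0^\infty\frac{ds}{e^s-1}\Bigl[\lambda\tanh\frac{\lambda s}2+(1-\lambda)\tanh\frac{(1-\lambda)s}2\Bigr].$$
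By eq. (3), this is a strict lower bound for the Ising chain and a strict upper bound for three merged Ising chains. In particular
$$\frac{1-\log2}2<F^{(1)}_{v.N.}\bigl(\tfrac12\bigr)<1-\log2 .$$
At every separation, Ising spins therefore share more mutual information than their Jordan-Wigner fermions. For $n$ decoupled copies this excess is multiplied by $n$. For $n$ merged copies it decreases with $n$ and changes sign at $n=4$.

## Summary and discussion

We have shown that $F_{v.N.}(x)$ is strictly decreasing across the family of merged XX and Ising chains. The mutual information of three adjacent blocks is monogamous if and only if $c\ge2$, whatever their relative lengths. Likewise, for all real $\alpha\ge1$, $F_\alpha\ge1$ when $c\le2$ and $F_\alpha\le1$ when $c\ge2$. The lower bound asked for in ref. [4] is, within this family, exactly $-\log2$.

We have not treated $\alpha<1$ or more than two blocks, for which the folding argument does not apply in general. A closed form for the Ising chain also remains open. At $x=\frac12$ the values of $F_{v.N.}$ for $n=0,2,4$ all lie on the line $(1-\log2)(1-n/4)$. It would be interesting to know whether the Ising value lies on it too.
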